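# Tidal Decompression of Relativistic Stars for an Arbitrary Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a tidal field changes the central density of a nonspinning star in full general relativity. The calculation is analytic, of second order in the tidal field, and exact in the compactness. For every radially stable barotropic star, a gravitoelectric tide of any multipole order lowers the pressure on every shell of baryons. It also raises the maximum baryon number. A gravitomagnetic tide always does the opposite. We bound the ratio of the two effects and find that decompression dominates for a class of stars that includes all those with central redshift up to unity. We also show that the conformally flat equations give a weakly gravitating star of spatial four-velocity $U$ a spurious density change of order $U^4$. Its sign is opposite to that of the compression reported by Mathews and Wilson.

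## I. INTRODUCTION

Mathews and Wilson [1] repeated their conformally flat simulations of neutron-star binaries after correcting an error found by Flanagan [2]. The central density still rose by about 10% before inspiral, scaling as $U^4$, and stars with a soft equation of state (EOS) could still collapse. They left open whether this compression is physical or is caused by conformal flatness.

More accurate conformally flat calculations find a falling central density for the models they consider [3]. The general question is governed by a result of Flanagan [4]. For a nonspinning star of any compactness in a weak, slowly varying tidal field, the leading change at fixed baryon number is

$$
\frac{\Delta\rho_c}{\rho_c}=c_1\mathcal E^2+c_2\mathcal B^2 . \tag{1}
$$

Here $\mathcal E^2=\mathcal E_{ij}\mathcal E^{ij}$ and $\mathcal B^2=\mathcal B_{ij}\mathcal B^{ij}$ are the squares of the electric and magnetic tidal tensors, and $c_1,c_2$ depend only on the star. That argument does not fix their signs.

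Lai [5] and Taniguchi and Nakamura [6] found $c_1<0$ for Newtonian and post-Newtonian polytropes. Thorne [7] treated relativistic stars near the maximum mass, with or without rigid rotation. He obtained stabilization provided that the energy needed to raise a given quadrupole moment decreases as the star expands, a condition he supported by dimensional analysis. Favata [8] found $0<c_2\ll|c_1|$ for Newtonian self-gravity. Recent second-order calculations for relativistic stars [9,10] are numerical and are directed at the nonlinear quadrupole response.

In this paper we prove that $c_1<0<c_2$ in full general relativity for every stable barotropic star. Thorne's condition and proximity to the maximum mass are not needed, and the proof covers all multipoles and all depths in the star. We then prove $c_2<|c_1|$ under an explicit condition on the unperturbed model. Finally, we derive the $U^4$ error of the conformally flat equations for a weakly gravitating star in uniform motion.

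We average the field equations over level surfaces of the lapse. This device goes back to Israel [11], and Hartle [12] similarly labelled the shells of a rotating star by their density. We set $G=c=1$.

## II. THE AVERAGED EQUATIONS

### A. The unperturbed star

Let $\rho$, $p$ and $n$ be the energy density, pressure and baryon density. We assume a barotropic EOS, smooth for $p>0$, with $0<dp/d\rho<\infty$ and with $\Gamma=d\ln p/d\ln n$ bounded away from zero. The star has mass $M$ and finite radius $R$. Its metric is

$$
ds^2=-\alpha^2dt^2+d\ell^2+r^2d\Omega^2,\qquad \alpha=e^\nu ,
$$

with $\alpha\to1$ at infinity. **A prime denotes $r\,d/d\ell$ throughout.** Define

$$
\kappa=\frac{r'}{r}=\sqrt{1-\frac{2m}{r}},\qquad x=\nu',\qquad u=\kappa+x,
$$

$$
\hat\rho=8\pi r^2\rho,\qquad \hat p=8\pi r^2p,\qquad T=\tfrac12(\hat\rho+3\hat p).
$$

The equilibrium equations give

$$
\begin{gathered}
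u^2=1+\hat p+x^2,\qquad \kappa'=\kappa x-\tfrac12(\hat\rho+\hat p),\\
x'=T-ux,\qquad u'=\hat p-x^2,\qquad (\alpha r)'=u\alpha r .
\end{gathered}\tag{2}
$$

We need Buchdahl's bounds [13] in the form

$$
T\le3\kappa x,\qquad x\le(1+\kappa)\Big(1-\frac{\alpha_c}{\alpha}\Big),\qquad \tfrac13<\kappa\le1 . \tag{3}
$$

The first says that $\rho$ does not exceed the mean density inside $r$. It gives $(\alpha x/r^2)'\le0$, so $\alpha$ is concave in $\xi=\int r\,d\ell$. Since $m/r^3$ is nonincreasing, $\xi\ge r^2/(1+\kappa)$, and the second bound follows. The third follows from the second and $\hat p\ge0$. In particular, $x<2$ and $1\le u<3$.

### B. Level surfaces

In the perturbed star, label each level surface of $\nu$ by the baryon number $b$ that it encloses. Let $4\pi r^2$ be its area, $V$ the enclosed volume, $k$ its mean curvature, and $a=|\nabla\nu|$. With $\langle\cdot\rangle$ the area average, set

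$$
d\ell=\frac{dV}{4\pi r^2},\qquad \kappa=\tfrac12r\langle k\rangle,\qquad x=r\langle a\rangle .
$$

As is usual in stellar perturbation theory, we assume that these quantities can be expanded to second order in the tidal amplitude. Our results concern the second-order coefficients.

We show in Sec. III that both kinds of tide lead to

$$
\begin{aligned}
r'/r&=\kappa+S_1, & \kappa'&=\tfrac12(1-\kappa^2-\hat\rho)+S_2,\\
p'&=-(\rho+p)(x+S_3), & \kappa^2+2\kappa x&=1+\hat p+S_4 ,
\end{aligned}\tag{4}
$$

where the $S_i$ are quadratic in the first-order perturbation. Different harmonics $Y_{lm}$ contribute additively, so we take a single real harmonic $Y$ with $l\ge2$ and $\langle Y^2\rangle=1$. We write $L=l(l+1)$ and $\Lambda=L-2\ge4$.

### C. The radial response

Let $\Delta$ denote the second-order change at fixed $b$, and let $z=\Delta r/r$. Since $d\ell=db/4\pi r^2n$, the element $d\ell$ changes by the fraction $j=-2z-\Delta n/n$, where $\Delta n/n=\Delta p/\Gamma p=\Delta\rho/(\rho+p)$. Varying Eqs. (4) gives

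$$
\begin{aligned}
z'&=\Delta\kappa+\kappa(j-z)+S_1,\\
(\Delta\kappa)'&=\kappa'(j-z)-\kappa\Delta\kappa-\hat\rho z-\tfrac12(\hat\rho+\hat p)\Delta n/n+S_2,\\
(\Delta p)'&=-(\rho+p)(\Delta x-3xz+S_3)-x\Delta p,\\
\kappa\Delta x&=\hat pz+4\pi r^2\Delta p-u\Delta\kappa+\tfrac12S_4 .
\end{aligned}
$$

By Eqs. (2), the combination $\chi=\Delta\kappa-xz$ decouples:

$$
(\alpha r\chi)'=\alpha r(S_2-xS_1). \tag{5}
$$

Regularity requires $\alpha r\chi=0$ at the center. The remaining equations are

$$
\begin{aligned}
z'+(3\kappa-x)z&=-\kappa\frac{\Delta p}{\Gamma p}+f,\\
(\Delta p)'+\Big(x+\frac{\hat\rho+\hat p}{2\kappa}\Big)\Delta p&=(\rho+p)(Gz+g),
\end{aligned}\tag{6}
$$

where

$$
f=\chi+S_1,\qquad g=\frac{2u\chi-S_4}{2\kappa}-S_3, \tag{7}
$$

$$
\kappa G=x^2+4\kappa x-\hat p=1-\kappa^2+2\kappa x+x^2>0 .
$$

We are free to subtract a bounded function $q$ from $z$. This leaves $\Delta p$ unchanged and replaces the sources by

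$$
\tilde f=f-q'-(3\kappa-x)q,\qquad \tilde g=g+Gq . \tag{8}
$$

With $\zeta=r^3(z-q)/\alpha$ and $\Pi=-\alpha^2\Delta p/\kappa$, Eqs. (6) become

$$
\frac{d\zeta}{dr}=\frac{\Pi}{\mathcal P}+F,\qquad \frac{d\Pi}{dr}=-\mathcal Q\zeta-H, \tag{9}
$$

$$
\mathcal P=\frac{\Gamma p\,\alpha^3}{\kappa r^2},\quad
\mathcal Q=\frac{(\rho+p)\alpha^3G}{\kappa^2r^4},\quad
F=\frac{r^2\tilde f}{\alpha\kappa},\quad
H=\frac{(\rho+p)\alpha^2\tilde g}{r\kappa^2}.
$$

The homogeneous system is Chandrasekhar's radial pulsation equation at zero frequency [14]. We call the star *stable* if

$$
\mathcal W[\zeta]=\int_0^R\big[\mathcal P(d\zeta/dr)^2-\mathcal Q\zeta^2\big]dr>0
$$

for all nonzero $\zeta=O(r^3)$. We call it *marginal* if $\mathcal W\ge0$ and equality is attained by some nonzero $\zeta$.

Let $(\zeta_*,\Pi_*)$ be the homogeneous solution with $\zeta_*(R)=1$ and $\Pi_*(R)=0$. Suppose $\zeta_*$ vanished at some $r_0\in(0,R)$. Setting it to zero for $r<r_0$ would then give $\mathcal W=0$. For a stable or marginal star this function would minimize $\mathcal W$, and would therefore solve the differential equation while vanishing on an interval, which is impossible.

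Hence $\zeta_*>0$ and $\Pi_*=\int_r^R\mathcal Q\zeta_*\,dr>0$ on $(0,R)$. The condition $\zeta_*(0)=0$ means that $\zeta_*$ is a regular zero-frequency mode. Thus $\zeta_*(0)>0$ for a stable star and $\zeta_*(0)=0$ for a marginal one.

Now let the total baryon number change by $\delta N$. At the surface $\Delta p=-\delta N\,dp/db$. Integrating $d(\zeta_*\Pi-\Pi_*\zeta)/dr=-\zeta_*H-\Pi_*F$ gives

$$
\boxed{\;\frac{\mu_sM}{4\pi R^4}\,\delta N=\alpha_c^2\,\zeta_*(0)\,\Delta p_c+\int_0^R(\zeta_*H+\Pi_*F)\,dr\;} \tag{10}
$$

where $\mu_s$ is the surface value of $(\rho+p)/n$. The term $\Pi_*\zeta$ vanishes at the center, where it is $O(r^2)$. It also vanishes at the surface, where $\Pi_*=O(p)$ and $\zeta=O(\int dr/p)$.

**Lemma.** Suppose that $\tilde f\ge0$ and $\tilde g>0$ on $(0,R)$ for some $q$.

(i) In a stable star with $\delta N=0$, one has $\Delta p<0$ for $0\le r<R$.

(ii) If the star is marginal and lies at a nondegenerate maximum of $N(p_c)$, the tide raises that maximum.

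Reversing the signs of the sources reverses both conclusions.

*Proof.* (i) Put $\zeta_F=\int_0^rF\,dr\ge0$ and $\zeta_1=\zeta-\zeta_F$. Then

$$
\frac{d}{dr}\Big(\mathcal P\frac{d\zeta_1}{dr}\Big)+\mathcal Q\zeta_1=-(H+\mathcal Q\zeta_F)\le0 .
$$

Multiply by $\zeta_-=\min(\zeta_1,0)$ and integrate by parts, using $\Pi(R)=0$. This gives $\mathcal W[\zeta_-]\le0$, so $\zeta_-=0$. Hence $\zeta\ge0$ and $\Pi=\int_r^R(\mathcal Q\zeta+H)\,dr>0$.

(ii) To this order the maximum shifts by the value of $\delta N$ at fixed $p_c$. By Eq. (10), this is positive. ∎

## III. RESULTS

### A. Gravitoelectric tides

**Theorem 1.** *A static tidal field with any multipoles $l\ge2$ lowers the pressure on every interior baryon shell of a stable star. In particular, $c_1<0$. The field also raises the maximum baryon number.*

*Proof.* Let $\sigma_{AB}$ be the trace-free part of the second fundamental form of a level surface. Let $D_A$ be the covariant derivative on the surface and $\partial_\perp=a\,\partial_\nu$ the normal derivative. Splitting the static Einstein equations along these surfaces gives the exact relations

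$$
\tfrac12k^2+2ka-\sigma_{AB}\sigma^{AB}={}^{(2)}\!R+16\pi p, \tag{11a}
$$

$$
D^B\sigma_{AB}=D_A(\tfrac12k+a), \tag{11b}
$$

$$
\partial_\perp a+(k+a)a=4\pi(\rho+3p), \tag{11c}
$$

$$
\partial_\perp\sigma^A{}_B+(k+a)\sigma^A{}_B=-a\,[D^AD_Ba^{-1}]^{\rm TF}, \tag{11d}
$$

$$
\frac{d}{d\nu}\oint k\,dA=\oint\frac{dA}{a}\Big[\tfrac12k^2-\sigma_{AB}\sigma^{AB}+ka-8\pi(\rho+p)\Big]. \tag{11e}
$$

The pressure and density are constant on each surface.

*First order.* At fixed $\nu$, write $\delta a=-avY$ and $\sigma_{AB}=-re\,[D_AD_BY]^{\rm TF}$. In Regge–Wheeler gauge, $reY$ is the proper displacement of the surface and $-xeY$ is the perturbation of $\nu$. Equation (11b) and an angular average give

$$
r\,\delta k=(\Lambda e+2xv)Y,\qquad r^2\langle\sigma_{AB}\sigma^{AB}\rangle=\tfrac12L\Lambda e^2 .
$$

Equations (11d) and (11c) become

$$
e'=v-ue,\qquad v'=\Lambda e+2(u-T/x)v . \tag{12}
$$

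The ratio $y=v/e$ therefore obeys

$$
y'=\Lambda+(3u-2T/x)y-y^2, \tag{13}
$$

with $y=l-1$ at the center.

At $y=0$ we have $y'>0$, so $y$ stays positive. The quantity $s=y-\Lambda/y$ increases with $y$ and starts at $-3$. Since $y'=y(3u-2T/x-s)$ and $3u<9$, it follows that

$$
y-\Lambda/y<9 . \tag{14}
$$

Thus $y$ stays finite, and $I_E\equiv x^2ev>0$ for all $r>0$.

*Second order.* The definitions in Sec. II B imply the exact relations

$$
\frac{d(4\pi r^2)}{dV}=\frac{\langle k/a\rangle}{\langle1/a\rangle},\qquad \frac{d\nu}{d\ell}=\frac{1}{\langle1/a\rangle}.
$$

Expanding these gives $S_1$ and $S_3$. Averaging Eq. (11a) and using the Gauss–Bonnet theorem gives $S_4$:

$$
S_1=\tfrac12\Lambda ev+xv^2,\qquad S_3=-xv^2,\qquad S_4=\tfrac12\Lambda e^2+x^2v^2 .
$$

Equation (11e) becomes

$$
\frac{d(r\kappa)}{d\ell}=\kappa^2+\kappa x-\tfrac12(\hat\rho+\hat p)-\tfrac12\Lambda e^2+\Lambda uev+xuv^2 .
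$$

Eliminating $\kappa x$ with the last of Eqs. (4), we find

$$
S_2-xS_1=-\tfrac14\Lambda e^2+\tfrac12\Lambda uev+\tfrac12x^2v^2 .
$$

Equations (2) and (12) supply the identities

$$
\begin{aligned}
(\alpha rue^2)'&=\alpha r\,[\,2uev-(1+2x^2)e^2\,],\\
(\alpha rI_E)'&=\alpha r\,x^2(v^2+\Lambda e^2).
\end{aligned}\tag{15}
$$

With these, Eq. (5) integrates in closed form:

$$
\chi=\tfrac14\Lambda ue^2+\tfrac12I_E .
$$

Equations (7) now give

$$
\begin{aligned}
f&=\tfrac14\Lambda ue^2+\tfrac12I_E+\tfrac12\Lambda ev+xv^2,\\
2\kappa g&=x(2\kappa-x)v^2+uI_E+\tfrac12\Lambda(\hat p+x^2)e^2 .
\end{aligned}
$$

The first term of $g$ is negative in very compact stars. To deal with it, choose $q=\tfrac14\Lambda e^2+\tfrac12I_E$ in Eqs. (8). Then

$$
\tilde f=I_E\Big[\Big(\frac1x-\frac12\Big)\Big(y+\frac\Lambda y\Big)+\frac12+x-\kappa\Big], \tag{16}
$$

$$
2\kappa\tilde g=I_E\Big[\frac{2\kappa}{x}\Big(y+\frac\Lambda y\Big)-\Big(y-\frac\Lambda y\Big)+u+\kappa G\Big]. \tag{17}
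$$

*Signs.* Since $x<2$, $\kappa\le1$ and $y+\Lambda/y\ge4$,

$$
\tilde f\ge I_E\Big(\frac4x+x-\frac52\Big)\ge\tfrac32I_E . \tag{18}
$$

The bracket in Eq. (17) is clearly positive if $x\le2\kappa$ or $y-\Lambda/y\le0$. In the remaining case, Eq. (14) and $\kappa>1/3$ show that $x$ times the bracket is at least

$$
9(2\kappa-x)+x\big(1+\tfrac53x+x^2\big)\ge6-8x+\tfrac53x^2+x^3 .
$$

Using $x^3\ge3x-2$, this is at least $4-5x+\tfrac53x^2$, which has no real zero. Hence $\tilde g>0$, and the Lemma applies. ∎

### B. Gravitomagnetic tides

When a gravitomagnetic field is switched on slowly, an initially static star remains irrotational [15]. We consider this state.

**Theorem 2.** *A stationary gravitomagnetic tidal field with any multipoles $l\ge2$ raises the pressure on every interior baryon shell of a stable irrotational star. In particular, $c_2>0$. The field also lowers the maximum baryon number.*

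*Proof.* The first-order perturbation is a shift $\beta^A=\omega(r)\epsilon^{AB}\partial_BY$, where $\epsilon^{AB}$ refers to the unit sphere. The fluid moves along the normals to the time slices, so $dp=-(\rho+p)d\nu$ still holds. Reversing the amplitude is the same as reversing time. At second order, therefore, only the lapse, three-metric and thermodynamic variables change.

The extrinsic curvature $K_{ij}=\mathcal L_\beta\gamma_{ij}/2\alpha$ is trace-free. The momentum constraint reads $(r^3\omega'/\alpha)'=\Lambda r^3\omega/\alpha$. With $\eta=\omega'/\omega$, this is

$$
\eta'=\Lambda-(3\kappa-x)\eta-\eta^2, \tag{19}
$$

with $\eta=l-1$ at the center. As before, $\eta$ stays positive and finite. In terms of $w=r\omega/\alpha$,

$$
r^2\langle K_{\perp A}K^{\perp A}\rangle=\tfrac14Lw^2\eta^2,\qquad
r^2\langle K_{AB}K^{AB}\rangle=\tfrac12L\Lambda w^2 .
$$

The remaining field equations are

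$$
{}^{(3)}\!R=16\pi\rho+K_{ij}K^{ij},
$$

$$
{}^{(3)}\!R^i{}_j-\frac{\nabla^i\nabla_j\alpha}{\alpha}-4\pi(\rho-p)\delta^i_j=-\frac{\mathcal L_\beta K^i{}_j}{\alpha}.
$$

The last right-hand side is trace-free, and its normal-normal component is $-2K_{\perp A}K^{\perp A}$. These are therefore the static equations with an extra energy density and an extra radial pressure,

$$
\rho_K=\frac{K_{ij}K^{ij}}{16\pi},\qquad p_K=\rho_K-\frac{K_{\perp A}K^{\perp A}}{4\pi}.
$$

Averaging gives $S_1=S_3=0$ and

$$
S_2=-\tfrac18Lw^2(\Lambda+\eta^2),\qquad S_4=\tfrac14Lw^2(\Lambda-\eta^2).
$$

Define $I_B=w^2\eta$. Equation (19) implies

$$
(\alpha rI_B)'=\alpha rw^2(\Lambda+\eta^2). \tag{20}
$$

Hence $\chi=-LI_B/8$, and

$$
f=-\tfrac18LI_B,\qquad 2\kappa g=-\tfrac14Lw^2J,\qquad J=\Lambda+u\eta-\eta^2 . \tag{21}
$$

At the center $J=4(l-1)>0$. At a zero of $J$ we would have $\eta'=-4\kappa\eta$ and $2\eta-u=\sqrt{u^2+4\Lambda}>4$. This gives

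$$
J'=\eta\big[\hat p-x^2+4\kappa(2\eta-u)\big]>\eta\big(\tfrac{16}{3}-4\big)>0 .
$$

So $J$ cannot reach zero from above. Both sources are negative, and the Lemma applies with $q=0$. ∎

### C. The net effect

We now compare the two effects for $l=2$. Define a redshift factor $Z$ of the unperturbed star by

$$
\ln Z=\int_{\nu_c}^{0}\Big[1-\frac{T}{2x^2}\Big]_+d\nu ,
$$

where $[\,\cdot\,]_+$ is the positive part. Only the exterior and the layers with $2\pi(\rho+3p)<a^2$ contribute. Clearly $1/\alpha(R)\le Z\le1/\alpha_c$.

**Theorem 3.** *Suppose a stable star satisfies $x\le\tfrac32\kappa$ everywhere, that is, $4m/r+4\pi r^2p\le\tfrac32$. Then*

$$
0<c_2\le C\,|c_1|,\qquad C=\tfrac16Z^{12/5}. \tag{22}
$$

*For a marginal star satisfying the same condition, $C$ bounds the ratio of the two shifts of the maximum baryon number in the same way.*

*Proof.* Take $\mathcal E^2=\mathcal B^2$. By Eq. (10), it suffices to show that the magnetic sources (21) are at most $C$ times the electric sources (16) and (17) in magnitude.

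*Normalization.* At large $r$, Eqs. (13) and (19) give $y\to4$ and $\eta\to1$. The tidal fields are normalized by

$$
\delta\nu\to\tfrac12\mathcal E_{ij}x^ix^j,\qquad \beta_i\to-\tfrac23\epsilon_{ipq}\mathcal B^p{}_kx^qx^k ,
$$

where $x^i$ are asymptotic Cartesian coordinates. Angular averages give $x^2e^2\to r^4\mathcal E^2/30$ and $w^2\to2r^4\mathcal B^2/135$. Hence $I_E/I_B\to9$.

*Bounds on $y$ and $\eta$.* We claim that

$$
1\le\eta\le2,\qquad \eta\le y\le4\eta . \tag{23}
$$

Both functions tend to 1 at the center. Equation (19) gives $\eta'>0$ whenever $\eta<1$, and $\eta'<0$ at $\eta=2$. This proves the first pair of bounds.

For the second pair we use

$$
\Big(\ln\frac y\eta\Big)'=2\Big(3\kappa+x-\frac Tx\Big)-(y-\eta)\Big(1+\frac4{y\eta}\Big).
$$

By Eq. (3), this is positive whenever $y\le\eta$, so $y\ge\eta$.

Next, $x=(1-\kappa^2+\hat p)/2\kappa$ and $\hat p/2\kappa\le T/x$. Hence, for $r>0$, the first term is at most $6\kappa+(1-\kappa^2)/\kappa<6$. At $y=4\eta$ the subtracted term is $3(\eta+1/\eta)\ge6$. So $y$ cannot cross $4\eta$.

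*Comparison of amplitudes.* Let $\psi=\ln(y\eta/4)$. Equations (13), (15), (19) and (20) give

$$
\Big(\ln\frac{I_E}{I_B}\Big)'=(y-\eta)(1-e^{-\psi}),\qquad
\psi'=4x-\frac{2T}{x}-(y+\eta)(1-e^{-\psi}).
$$

By Eq. (23), $0\le y-\eta\le\tfrac35(y+\eta)$. Considering $\psi\le0$ and $\psi>0$ separately, we obtain

$$
\Big(\ln\frac{I_E}{I_B}+\tfrac35[\psi]_+\Big)'\le\tfrac{12}5\Big[1-\frac{T}{2x^2}\Big]_+\nu' .
$$

Integrate from $r$ to infinity, where $\psi\to0$, and use $e^{[\psi]_+}\le\eta^2$. The result is

$$
I_B\le\tfrac19Z^{12/5}\eta^{6/5}I_E=\tfrac23C\,\eta^{6/5}I_E . \tag{24}
$$

*Comparison of sources.* Equations (21), (24) and (18) give

$$
|f|=\tfrac34I_B\le\tfrac12\,2^{6/5}CI_E<C\tilde f .
$$

For the other source, put $\eta=1+\tau$ with $0\le\tau\le1$. We have $\eta^{1/5}\le1+\tau/5$ and $1\le u\le5/2$, so

$$
\begin{aligned}
2\kappa|g|&\le CI_E\,(1+\tfrac15\tau)\,[\,3+u+(u-2)\tau-\tau^2\,]\\
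&\le CI_E\,[\,3+u+\tfrac15(6u-7)\tau\,]\\
&\le CI_E\,(\tfrac52+u+u^2).
\end{aligned}
$$

On the electric side, $2\kappa/x\ge4/3$ and $\kappa G=u^2+1-2\kappa^2\ge u^2-1$. Equation (17) then gives

$$
2\kappa\tilde g\ge I_E\Big(\frac y3+\frac{28}{3y}+u+u^2-1\Big)\ge I_E\,(\tfrac52+u+u^2).
$$

Hence $|g|\le C\tilde g$. ∎

The bound gives $c_2<|c_1|$ whenever $Z\le2.1$.

All the conditions hold automatically if $\alpha_c\ge1/2$. Indeed, $\alpha/\kappa$ is nondecreasing outward and tends to 1, so $\alpha\le\kappa$. Equation (3) then gives $x\le(1+\kappa)(1-1/2\kappa)\le\kappa$. Since also $Z\le2$, we have $c_2\le0.88|c_1|$ for every EOS. For comparison, Table II of Ref. [1] lists a minimum lapse of 0.55, including the potential of the companion.

The criterion also reaches much deeper potentials. For a uniform density profile it gives $C\le0.88$ up to $M/R=3/8$, where $\alpha_c=1/4$.

Consider first a binary with separation $d$, companion mass $M_2$ and relative speed $V_{\rm rel}$. At leading order $\mathcal E^2=6M_2^2/d^6$ and $\mathcal B^2=3V_{\rm rel}^2\mathcal E^2$. Theorem 1 alone shows that every stable star is decompressed at large separation.

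For a star orbiting a much larger Schwarzschild black hole, the speed need not be small. The Kretschmann invariant gives $\mathcal E^2-\mathcal B^2=6M_2^2/d^6$ for any velocity, with $d$ the areal radius. If $C\le1$, Eq. (1) then gives

$$
\frac{\Delta\rho_c}{\rho_c}\le-\frac{6|c_1|M_2^2}{d^6}<0
$$

on every orbit for which the tide is weak and slowly varying.

## IV. DISCUSSION

The signs have a simple origin. In the Newtonian limit $\tilde f$ is negligible and $\tilde g=x(v^2+\Lambda e^2)$. The gravitational flux through a level surface is fixed by the enclosed mass. A tide enlarges the surface at fixed volume and makes the spacing of the surfaces uneven, and both changes weaken the mean gravity. This is the mechanism behind Talenti's symmetrization inequality [16]. Equations (16) and (17) show that relativistic terms never reverse it. A gravitomagnetic tide instead adds the attractive source $K_{ij}K^{ij}$ to the lapse equation.

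As a check, take the Newtonian $\Gamma=2$ polytrope. Here $re\propto j_2(\pi r/R)/j_1(\pi r/R)$, where the $j_l$ are spherical Bessel functions. Integrating Eq. (10) by parts with Eq. (15) gives

$$
c_1=-\frac{15}{4\pi^2}\frac{R^6}{M^2}\simeq-0.38\,\frac{R^6}{M^2},
$$

which agrees with Refs. [6,8].

For the same star we find

$$
c_2=\frac{2}{45}\Big(1-\frac{10}{\pi^2}+\frac{30}{\pi^4}\Big)\frac{R^5}{M}\simeq0.013\,\frac{R^5}{M},
$$

whereas Ref. [8] quotes $0.064R^5/M$. The metric used there has no $\mathcal B^2$ term in $g_{tt}$. Omitting that term changes the mean lapse perturbation from $r^4\mathcal B^2/90$ to $2r^4\mathcal B^2/45$. This factor of four accounts for most of the difference; we have not traced the remainder.

We turn to the $U^4$ scaling of Ref. [1]. In a binary $U^4\propto d^{-2}$, and Eq. (1) contains no such term. The conformally flat equations do produce one. To see this, consider an isolated star in uniform motion, with $W^2=1+U^2$. Write the three-metric as $\phi^4\delta_{ij}$. To leading order in $M/R$, the corrected equations [1,17] are

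$$
\nabla^2\delta\phi=-2\pi\rho W^2,\qquad \nabla^2(\delta\alpha+\delta\phi)=2\pi\rho(W^2+2U^2),
$$

$$
\nabla^2\boldsymbol\beta+\tfrac13\nabla(\nabla\cdot\boldsymbol\beta)=16\pi\rho W\mathbf U .
$$

The fluid follows a Killing vector, so it is in hydrostatic equilibrium in the potential

$$
\Phi=-\tfrac12\delta g_{\mu\nu}U^\mu U^\nu=W^2\delta\alpha-W\boldsymbol\beta\cdot\mathbf U-2U^2\delta\phi .
$$

Take a Fourier mode with wave vector $\mathbf k$ at angle $\theta$ to $\mathbf U$, and put $\Phi_0=4\pi\rho_{\mathbf k}/|\mathbf k|^2$. The solution is

$$
\delta\phi=\tfrac12W^2\Phi_0,\qquad \delta\alpha=-(W^2+U^2)\Phi_0,
$$

$$
\boldsymbol\beta=-W\Phi_0\big[4\mathbf U-\hat{\mathbf k}(\hat{\mathbf k}\cdot\mathbf U)\big].
$$

Hence $\Phi_{\mathbf k}=-W^2(1-U^2\sin^2\theta)\Phi_0$. In the rest frame of the star the squared wave number is $k_0^2=|\mathbf k|^2(1+U^2\sin^2\theta)/W^2$, so

$$
\Phi_{\mathbf k}=-\frac{4\pi\rho_{\mathbf k}}{k_0^2}\,\big(1-U^4\sin^4\theta\big). \tag{25}
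$$

In general relativity the last factor is 1, by Lorentz invariance. The $U^4$ term is thus entirely an artifact of conformal flatness.

At order $U^4$ only its angular average affects the central density. That average multiplies Newton's constant by $1-\tfrac8{15}U^4$. At fixed $\rho_c$, the mass of a Newtonian star scales as the $-3/2$ power of that constant. At fixed mass, therefore,

$$
\frac{\Delta\rho_c}{\rho_c}=-\frac{4}{5}\,\frac{U^4}{d\ln M/d\ln\rho_c}+O(U^6). \tag{26}
$$

This is a decompression for every stable Newtonian star. For $\Gamma=2$ and $U^2=0.03$ it is about $-7\times10^{-4}$. That is well below the numerical accuracy of 0.5% quoted in Ref. [1], and is consistent with the null result for uniform translation in Ref. [17]. In this limit, the $U^4$ error has the wrong sign and is far too small to explain the reported compression.

## V. CONCLUSION

We have shown that $c_1<0<c_2$ for every stable barotropic star in general relativity, with both coefficients given by the quadrature (10). A gravitoelectric tide decompresses the whole star and raises the maximum baryon number. Under the condition of Theorem 3, the gravitomagnetic compression is bounded by Eq. (22). At leading tidal order, the compression reported in Ref. [1] therefore cannot be recovered by any choice of smooth barotropic EOS, however soft.

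These results have definite limits. They hold at second order in a slowly varying tide, and so do not control resonances or the last orbits before contact. They exclude spin and interior density jumps. We have not proved $c_2<|c_1|$ for stars that violate the condition of Theorem 3 or have $C\ge1$. Equation (26) applies to an isolated star at leading order in its compactness.

## References

[1] G. J. Mathews and J. R. Wilson, Phys. Rev. D **61**, 127304 (2000).

[2] É. É. Flanagan, Phys. Rev. Lett. **82**, 1354 (1999).

[3] K. Taniguchi and E. Gourgoulhon, Phys. Rev. D **66**, 104019 (2002).

[4] É. É. Flanagan, Phys. Rev. D **58**, 124030 (1998). See also Eq. (1.8) of Ref. [8].

[5] D. Lai, Phys. Rev. Lett. **76**, 4878 (1996).

[6] K. Taniguchi and T. Nakamura, Phys. Rev. D **62**, 044040 (2000).

[7] K. S. Thorne, Phys. Rev. D **58**, 124031 (1998).

[8] M. Favata, Phys. Rev. D **73**, 104005 (2006).

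[9] T. Pitre and E. Poisson, arXiv:2506.08722.

[10] P. Pani, M. M. Riva, L. Santoni, N. Savić, and F. Vernizzi, arXiv:2512.14663.

[11] W. Israel, Phys. Rev. **164**, 1776 (1967).

[12] J. B. Hartle, Astrophys. J. **150**, 1005 (1967).

[13] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[14] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964); J. M. Bardeen, K. S. Thorne, and D. W. Meltzer, Astrophys. J. **145**, 505 (1966).

[15] P. Landry and E. Poisson, Phys. Rev. D **91**, 104026 (2015).

[16] G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **3**, 697 (1976).

[17] G. J. Mathews, P. Marronetti, and J. R. Wilson, Phys. Rev. D **58**, 043003 (1998).
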